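\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\la{\langle}
\def\ra{\rangle}
\def\II{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lema}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ejem}[theorem]{Example}

\begin{document}

\title[Submanifolds with two constant principal angles]
{Submanifolds of Euclidean space with two constant principal angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$-dimensional submanifolds of $\R^{2n}$ whose principal angles with a fixed $n$-plane are constant and take two values $0<\theta_1<\theta_2<\pi/2$. If one of the values is simple, we prove that the submanifold is flat, has flat normal bundle, and is an affine subspace when it is complete. This extends to every dimension a theorem of Bayard, Di Scala, Osuna Castro and Ruiz-Hern\'andez on surfaces in $\R^4$. For arbitrary multiplicities the scalar curvature is nonnegative, and complete submanifolds are affine if they are periodic or if $\tan\theta_2<2\tan\theta_1$. With three distinct angles there are always complete examples which are not affine. When the dimension or the codimension is at most three, these results determine which constant angles force a complete submanifold to be affine.
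\end{abstract}

\section{Introduction}

The position of an $n$-dimensional subspace of $\R^m$ relative to a fixed subspace $\Pi$ is described by $n$ numbers in $[0,\pi/2]$, the principal angles of Jordan \cite{Jordan}. We call an angle \emph{generic} if it is neither $0$ nor $\pi/2$. A submanifold has \emph{constant principal angles} with respect to $\Pi$ if these numbers are the same for all its tangent spaces.

Bayard, Di Scala, Osuna Castro and Ruiz-Hern\'andez \cite[Theorem 1.1]{BDOR} proved that a surface in $\R^4$ with constant principal angles with respect to a plane is flat and has flat normal bundle. They also proved that a complete one is an extrinsic product, and in fact a plane when both angles are generic. Our purpose is to find out what remains of this theorem in higher dimension. It turns out that the relevant feature of a surface is that it has at most two distinct angles.

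With generic angles, the submanifold is locally the graph of a map with constant singular values. In the plane such maps had been studied by Gevirtz \cite{G1,G2}, and on surfaces by Chuaqui and Gevirtz \cite{CG}; there, as in \cite{BDOR}, global rigidity comes from the blow-up of a Riccati equation. The closest work in higher dimension is that of Jost, Xin and Yang \cite[Theorem 1.1]{JXY}: a \emph{minimal} graph with constant angles and at most two distinct tangent and normal angles is affine. In dimension three, maps with two equal constant singular values appear in elasticity, under additional equilibrium equations in \cite{MS}, and as stress-free deformations of nematic elastomers in \cite{RA}.

The new difficulty for $n\geq3$ is that the distributions of principal directions are not automatically integrable. Their integrability tensors enter the Riccati equation with the sign that prevents blow-up. Our main results, in which nothing is assumed on the mean curvature, are collected in the following theorem.

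\begin{theorem}\label{main}
Let $\Sigma^n\subset\R^{2n}$ have constant principal angles with respect to an $n$-plane $\Pi$, and assume that they take exactly two values $0<\theta_1<\theta_2<\frac{\pi}{2}$.
\begin{itemize}
\item[(i)] If $\theta_1$ or $\theta_2$ has multiplicity one, then $\Sigma$ is flat and has flat normal bundle. If moreover $\Sigma$ is complete, it is an affine subspace.
\item[(ii)] For arbitrary multiplicities, the scalar curvature of $\Sigma$ is nonnegative. If it vanishes identically, the conclusions of {\rm(i)} hold.
\item[(iii)] For arbitrary multiplicities, a complete $\Sigma$ is an affine subspace if $\tan\theta_2<2\tan\theta_1$, or if $\Sigma$ is invariant under $n$ linearly independent translations.
\end{itemize}
\end{theorem}

For $n=2$ the hypothesis of (i) always holds, and we recover the generic case of the theorem of \cite{BDOR}. The nongeneric case does not extend: for $n=3$ flatness fails if $\theta_1=0$ (Example \ref{ex:screw}). Also, $\R^4$ contains a complete hypersurface with three constant angles with respect to a plane which is not a product (Example \ref{ex:quartic}).

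The second theorem allows any dimension, any codimension and any $\Pi$. We say that a subspace $W$ is \emph{transversal} if it projects onto $\Pi$ and onto $\Pi^\perp$. We say that $W$ is \emph{rigid} if every complete submanifold whose tangent spaces have the same principal angles as $W$ is an affine subspace.

\begin{theorem}\label{types}
Let $W\subset\R^m$ have at least one generic principal angle with $\Pi$. If $W$ is rigid, then $W$ is transversal and has at most two distinct principal angles. The converse holds, except possibly when $W$ has two generic angles $\theta_1<\theta_2$, both multiple, with $\tan\theta_2\geq2\tan\theta_1$. In particular it holds whenever $W$ or $\Pi$ has dimension or codimension at most three.
\end{theorem}

We expect that the exception is unnecessary, but we have not been able to remove it.

In Section \ref{sec:prelim} we fix the notation and give the two examples. In Section \ref{sec:structure} we derive the structure equations and compute the scalar curvature. Section \ref{sec:simple} contains the main local result: if one angle is simple, both distributions are integrable. In Section \ref{sec:complete} we treat complete submanifolds by a maximum principle and prove Theorem \ref{main}. In the last section we construct complete examples and prove Theorem \ref{types}.

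\section{Preliminaries}\label{sec:prelim}

All maps are of class $C^\infty$, and submanifolds are immersed and connected.

\subsection{Principal angles}
Let $p$ and $p^\perp$ be the orthogonal projections of $\R^m$ onto $\Pi$ and $\Pi^\perp$.

\begin{defi}
The principal angles of a subspace $W$ with $\Pi$ are the numbers $\theta\in[0,\pi/2]$, counted with multiplicity, for which $\cos^2\theta$ is an eigenvalue of the quadratic form $|p(X)|^2$ on $W$.
\end{defi}

The members of an orthonormal eigenbasis are called principal vectors. Their images under $p$ are mutually orthogonal, and so are their images under $p^\perp$. Exchanging $\Pi$ and $\Pi^\perp$ replaces each angle $\theta$ by $\pi/2-\theta$.

\begin{lema}\label{graph}
Let $\Sigma$ have constant principal angles, all smaller than $\pi/2$, and let $\dim\Sigma=\dim\Pi$. Then $\Sigma$ is locally the graph of a map $F$ from an open subset of $\Pi$ to $\Pi^\perp$, and the singular values of $dF$ are the tangents of the angles. If $\Sigma$ is complete, it is the graph of a map defined on all of $\Pi$.
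\end{lema}
\begin{proof}
There is $c>0$ such that $|p(X)|\geq c|X|$ for all tangent vectors $X$. So $p:\Sigma\to\Pi$ is a local diffeomorphism, and the first claim follows from the definition. If $\Sigma$ is complete, so is the pull-back of the metric of $\Pi$. Then $p$ is a covering, hence a diffeomorphism.
\end{proof}

\subsection{Two examples}

\begin{ejem}[Flatness fails when an angle vanishes]\label{ex:screw}
Let $a>0$ and $g(r)=\int_0^r\sqrt{1-(1+\sigma^2)^{-3}}\,d\sigma$. This is a smooth function of $r^2$, with $g''(0)=\sqrt3$. Define $F:\C\times\R\to\C\times\R$ by
\[F(z,s)=a\Big(\frac{e^{-is}z}{\sqrt{1+|z|^2}},\ g(|z|)\Big).\]
For $z=re^{i\varphi}$ we have $|dF|^2=a^2\big(dr^2+\frac{r^2}{1+r^2}(d\varphi-ds)^2\big)$, so the singular values are $a,a,0$. The graph of $F$ is a complete submanifold of $\R^6$ with two constant angles, one of them simple. It is not flat: by the Gauss equation, the plane tangent to $\{s=0\}$ at the origin has positive curvature.
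\end{ejem}

\begin{ejem}[A complete hypersurface which is not a product]\label{ex:quartic}
For $(x,y)\in\R^2\times\R^2$ put $q=|x|^2-|y|^2$, and let
\[\Sigma=\{(x,y):\ q^2+4\la x,y\ra=1\}.\]
The gradient of the defining function is $4(qx+y,\,x-qy)$, which vanishes only at the origin. So $\Sigma$ is a closed, hence complete, hypersurface. On $\Sigma$ we have
\[|qx+y|^2-|x-qy|^2=q\,(q^2+4\la x,y\ra-1)=0.\]
Thus the principal angles with $\R^2\times\{0\}$ are $0,\pi/4,\pi/2$. Regarding $x,y$ as complex numbers and setting $u=x+iy$, $v=\bar x+i\bar y$, the equation says that $uv$ lies on a parabola which misses $0$; so $\Sigma$ is connected. A hypersurface which is an extrinsic product is a cylinder, and its normals lie in a hyperplane. But $(y,x)$ is normal to $\Sigma$ whenever $|x|=|y|$ and $\la x,y\ra=1/4$, and these vectors span $\R^4$.
\end{ejem}

\section{Structure equations}\label{sec:structure}

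Until the end of Section \ref{sec:complete}, $\Sigma$ is as in Theorem \ref{main} and is written as the graph of $F$. Let $\theta,\theta'$ be the two angles, \emph{in either order}, and put
\[a=\tan\theta,\qquad b=\tan\theta',\qquad t=b/a\neq1.\]
Let $E$ and $E'$ be the orthogonal distributions, on the domain of $F$, which correspond to the singular values $a$ and $b$. Choose local orthonormal frames $(e_i)$ of $E$ and $(e_\alpha)$ of $E'$. Latin indices refer to $E$, Greek indices to $E'$, and capital indices to both. Repeated indices are summed unless stated otherwise. Every formula has a \emph{dual}, obtained by exchanging $E$ with $E'$ and $t$ with $t^{-1}$.

The relations $dF(e_i)=av_i$, $dF(e_\alpha)=bv_\alpha$ define an orthonormal frame $(v_I)$ of $\Pi^\perp$. Let $(\omega^I)$ be the coframe of $(e_I)$, and set $\omega_{IJ}=\la de_I,e_J\ra$, $\eta_{IJ}=\la dv_I,v_J\ra$. Then
\begin{equation}\label{cartan}
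d\omega^I=\omega^J\wedge\omega_{JI},\qquad d\omega_{IJ}=\omega_{IK}\wedge\omega_{KJ},\qquad d\eta_{IJ}=\eta_{IK}\wedge\eta_{KJ}.
\end{equation}
Write
\[\omega_{i\alpha}(e_k)=S_{ki\alpha}+A_{ki\alpha},\qquad \omega_{\alpha i}(e_\beta)=S'_{\beta\alpha i}+A'_{\beta\alpha i},\]
with $S,S'$ symmetric and $A,A'$ skew-symmetric in the first two indices. We view $S,A$ as bilinear maps $E\times E\to E'$, and dually for $S',A'$. Since $\la[e_k,e_i],e_\alpha\ra=2A_{ki\alpha}$, the distribution $E$ is integrable if and only if $A=0$.

\begin{lema}\label{eta}
Let $\tau_{IJ}=\eta_{IJ}-\omega_{IJ}$. Then
\begin{gather*}
\tau_{ij}=(1-t^2)A_{ij\alpha}\,\omega^\alpha,\qquad \tau_{\alpha\beta}=(1-t^{-2})A'_{\alpha\beta i}\,\omega^i,\\
\eta_{i\alpha}=(t^{-1}S+tA)_{ki\alpha}\,\omega^k-(tS'+t^{-1}A')_{\beta\alpha i}\,\omega^\beta.
\end{gather*}
\end{lema}
\begin{proof}
The identity $d(dF)=0$ consists of $d\omega^i=\omega^j\wedge\eta_{ji}+t\,\omega^\alpha\wedge\eta_{\alpha i}$ and its dual. By uniqueness of the Levi-Civita connection, these equations determine the skew-symmetric matrix $(\eta_{IJ})$. The forms in the statement satisfy
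\begin{equation}\label{chi}
\omega_{i\alpha}-t\eta_{i\alpha}=(1-t^2)\chi_{i\alpha},\qquad\text{where}\quad \chi_{i\alpha}:=A_{ki\alpha}\omega^k-S'_{\beta\alpha i}\omega^\beta.
\end{equation}
So the first equation reduces to $A_{ji\alpha}\,\omega^j\wedge\omega^\alpha+\omega^\alpha\wedge\chi_{i\alpha}=0$, which is true. The dual equation is checked in the same way.
\end{proof}

\subsection{The Gauss and Riccati equations}
Let $\nabla$ be the connection on $E$ and $E'$ given by the forms $\omega_{ij}$ and $\omega_{\alpha\beta}$, and let $D$ be its exterior covariant derivative. By (\ref{cartan}),
\begin{gather}
D\omega^i=\omega^\alpha\wedge\omega_{\alpha i},\qquad D\omega^\alpha=\omega^i\wedge\omega_{i\alpha},\qquad D\omega_{i\alpha}=0,\label{Domega}\\
D\tau_{ij}=\tau_{ik}\wedge\tau_{kj}+\omega_{i\alpha}\wedge\omega_{j\alpha}-\eta_{i\alpha}\wedge\eta_{j\alpha},\label{Dtau}
\end{gather}
and $D\eta_{i\alpha}=\tau_{ij}\wedge\eta_{j\alpha}+\eta_{i\gamma}\wedge\tau_{\gamma\alpha}$. In view of (\ref{chi}), the last equation reads
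\begin{equation}\label{Dchi}
D\chi_{i\alpha}=-tA_{ij\gamma}\,\omega^\gamma\wedge\eta_{j\alpha}+t^{-1}A'_{\gamma\alpha l}\,\eta_{i\gamma}\wedge\omega^l.
\end{equation}

\begin{lema}
For all $X,Y\in E$,
\begin{equation}\label{gauss}
\la S(X,X),S(Y,Y)\ra-|S(X,Y)|^2=3t^2|A(X,Y)|^2.
\end{equation}
Moreover,
\begin{equation}\label{ric}
\begin{split}
\nabla_kS'_{\beta\alpha i}+\nabla_\beta A_{ki\alpha}={}&(S'+A')_{\beta\gamma k}S'_{\gamma\alpha i}-(S'+t^{-2}A')_{\beta\gamma i}A'_{\gamma\alpha k}\\
&+(S+A)_{kl\beta}A_{li\alpha}+(S+t^2A)_{kl\alpha}A_{li\beta}.
\end{split}
\end{equation}
\end{lema}
\begin{proof}
For (\ref{gauss}) we may take $X=e_i$, $Y=e_j$ with $i\neq j$. Denote its left side by $K$ and put $x=|A(e_i,e_j)|^2$. Since $D\omega^\alpha(e_i,e_j)=-2A_{ij\alpha}$, equation (\ref{Dtau}) evaluated on $(e_i,e_j)$ gives
\[-2(1-t^2)x=(K+x)-(t^{-2}K+t^2x),\]
that is, $K=3t^2x$. Next we evaluate (\ref{Dchi}) on $(e_k,e_\beta)$. The left side is
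\[-\nabla_\beta A_{ki\alpha}+(S+A)_{kl\beta}A_{li\alpha}-\nabla_kS'_{\beta\alpha i}+(S'+A')_{\beta\gamma k}S'_{\gamma\alpha i},\]
and the right side is $(S+t^2A)_{kl\alpha}A_{il\beta}+(S'+t^{-2}A')_{\beta\gamma i}A'_{\gamma\alpha k}$. This is (\ref{ric}).
\end{proof}

Equation (\ref{gauss}) is, in our notation, the constraint on the second fundamental form found by Jost, Xin and Yang \cite[Section 2]{JXY}. With $H=S(e_i,e_i)$ and $H'=S'(e_\alpha,e_\alpha)$, its trace and the dual one are
\begin{equation}\label{trace}
|H|^2-|S|^2=3t^2|A|^2,\qquad |H'|^2-|S'|^2=3t^{-2}|A'|^2.
\end{equation}
For $k=i$ and $\beta=\alpha$, with no summation over $i$ and $\alpha$, equation (\ref{ric}) becomes the Riccati equation
\begin{equation}\label{riccati}
\begin{split}
\nabla_iS'_{\alpha\alpha i}={}&\sum_\gamma\big((S'_{\alpha\gamma i})^2+2S'_{\alpha\gamma i}A'_{\alpha\gamma i}+t^{-2}(A'_{\alpha\gamma i})^2\big)\\
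&-\sum_l\big(2S_{il\alpha}A_{il\alpha}+(1+t^2)A_{il\alpha}^2\big).
\end{split}
\end{equation}

\subsection{The scalar curvature}

\begin{prop}\label{scal}
There are nonzero constants $\mu,\mu'$ such that the scalar curvature of $\Sigma$ equals $\mu^2|A|^2+\mu'^2|A'|^2$. If $A$ and $A'$ vanish identically, $\Sigma$ is flat and has flat normal bundle. If $S$ and $S'$ vanish identically, $\Sigma$ is totally geodesic.
\end{prop}
\begin{proof}
The vectors $T_i=\cos\theta\,e_i+\sin\theta\,v_i$ and $\xi_i=-\sin\theta\,e_i+\cos\theta\,v_i$, together with their duals $T_\alpha,\xi_\alpha$, form orthonormal tangent and normal frames of $\Sigma$. We have
\[\la dT_i,\xi_j\ra=\sin\theta\cos\theta\,\tau_{ij},\qquad \la dT_i,\xi_\alpha\ra=\sin\theta\cos\theta'\,(\eta_{i\alpha}-t\omega_{i\alpha}).\]
Put $\mu=(1-t^2)\sin\theta\cos\theta\cos\theta'$ and let $\mu'$ be the dual constant. By Lemma \ref{eta}, the second fundamental form of $\Sigma$ is determined by
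\[\II(T_k,T_i)=\mu t^{-1}S_{ki\alpha}\,\xi_\alpha,\qquad \la\II(T_\alpha,T_i),\xi_j\ra=\mu A_{ij\alpha}\]
and the dual formulae. So the scalar curvature $|\tr\II|^2-|\II|^2$ is the sum of $\mu^2\big(t^{-2}(|H|^2-|S|^2)-2|A|^2\big)$ and its dual. The first and the last claims now follow from (\ref{trace}).

Assume $A=A'=0$. The shape operator of $\xi_\alpha$ is a multiple of the matrix $S_\alpha=(S_{ki\alpha})$ on the span of the $T_i$, and is zero on the span of the $T_\beta$; dually for $\xi_i$. Hence $\Sigma$ is flat, by (\ref{gauss}) and its dual. Equation (\ref{Dtau}) restricted to $E'\times E'$ gives $(1-t^2)[S'_i,S'_j]=0$, and dually $[S_\alpha,S_\beta]=0$. Thus all the shape operators commute and the normal bundle is flat.
\end{proof}

\section{The case of a simple angle}\label{sec:simple}

This section is devoted to the following local result.

\begin{theorem}\label{integrable}
If $E'$ has rank one, then $E$ is integrable.
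\end{theorem}

For $n=3$, in the language of \cite{RA}, this says that a smooth director field which is exactly compatible on an open set, for a single stretch ratio $t\neq1$, has no twist.

We argue by contradiction, and work on an open set where $A\neq0$. We shall compute the Laplacian along $E$ of the second symmetric function of $S$ in two ways. One of them is a Simons identity, used in the manner of Cheng and Yau \cite{CY}. The difference will be a sum of squares.

\subsection{The equations}
Let $e_0$ span $E'$; note that $A'=0$. We regard $S=(S_{ki0})$ and $A=(A_{ki0})$ as matrices, and put
\[\kappa_i=\omega_{i0}(e_0)=-S'_{00i},\qquad C=S+A,\qquad Q=SA-AS.\]
A dot denotes $\nabla_{e_0}$. In this section $\nabla$, $\dv$ and $\Delta=\nabla_k\nabla_k$ involve only derivatives along $E$. The inner product of matrices is $\la X,Y\ra=X_{ki}Y_{ki}$. We have
\begin{gather}
\nabla_k\kappa_i=-\kappa_k\kappa_i+B_{ki},\qquad B:=\dot A-2SA-(1+t^2)A^2,\label{a}\\
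\dot S=S^2-Q-t^2A^2,\label{b}\\
\nabla_kA_{ij}=-\kappa_kA_{ij}-\kappa_iA_{kj}-\kappa_jA_{ik},\label{c}\\
\nabla_kS_{ij}=\nabla_iS_{kj}.\label{d}
\end{gather}
Indeed, (\ref{a}) and (\ref{b}) are (\ref{ric}) and its dual, and (\ref{c}) is (\ref{Dtau}) evaluated on $(e_k,e_0)$. To get (\ref{d}), apply $D$ to $S_{kj}\omega^k=\omega_{j0}-\chi_{j0}$ and restrict to $E\times E$, using (\ref{Domega}) and (\ref{Dchi}).

The curvature of $\nabla$ on $E$ is given by $Re_i=-(\omega_{i0}\wedge\omega_{j0})e_j$, where $\omega_{i0}=C_{ki}\omega^k+\kappa_i\omega^0$. Let $Z$ be a tensor on $E$. Applying $D$ to $DZ=\nabla_lZ\,\omega^l+\dot Z\omega^0$ we get the commutation rules
\begin{gather}
\nabla_k\nabla_lZ-\nabla_l\nabla_kZ=R_{kl}Z+2A_{kl}\dot Z,\label{com1}\\
\nabla_k\dot Z=(\nabla_kZ)^{\textstyle\cdot}+R_{k0}Z-C_{kl}\nabla_lZ-\kappa_k\dot Z.\label{com2}
\end{gather}

By (\ref{gauss}), $S$ is semidefinite, has rank at least two, and $\ker S\subset\ker A$. It cannot be definite on a three-dimensional subspace, because such a subspace contains a plane on which the form $A$ vanishes. So $S$ has rank two. Let $V$ be its image, $P$ the orthogonal projection onto $V$, and $\lambda_1,\lambda_2$ its nonzero eigenvalues. Then $A^2=-\rho^2P$ with $\rho>0$. We set
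\begin{gather*}
h=\tr S,\qquad \delta=\tfrac12(h^2-|S|^2)=\lambda_1\lambda_2=3t^2\rho^2,\qquad L=(1+t^2)\rho^2,\\
N=h\,\mathrm{Id}-S,\qquad z=P\kappa,\qquad w=\kappa-z,\qquad y=\nabla h+h\kappa.
\end{gather*}
The following identities will be used freely:
\begin{gather*}
NS=\delta P,\qquad \la N,P\ra=h,\qquad \la N,Q\ra=0,\qquad d\delta=\la N,DS\ra,\\
SA+AS=hA,\qquad SQ+QS=[S^2,A]=hQ.
\end{gather*}

\subsection{First derivatives}

\begin{lema}\label{first}
We have $\dot P=0$, $\dot A=\frac23hA$, $y\in V$, and
\begin{gather}
\dot\delta=\tfrac43h\delta,\qquad \nabla\delta=-2\delta(\kappa+z),\qquad B=LP-Q-\tfrac13hA,\label{ddelta}\\
\nabla_\nu S=-\la w,\nu\ra S\qquad\text{for }\nu\in\ker S,\label{dnu}\\
\dot\kappa=C\kappa-\tfrac13y,\label{kdot}\\
\Delta\delta=\delta\,(20|z|^2+10|w|^2-8L).\label{lap}
\end{gather}
\end{lema}
\begin{proof}
Let $\nu$ be a section of $\ker S$. By (\ref{b}), $S\dot\nu=-\dot S\nu=0$, so $\dot P=0$. Also $\dot\delta=\la N,\dot S\ra=h\delta+t^2\rho^2h=\frac43h\delta$. Since $A/\rho$ is a unit area form of $V$, it follows that $\dot A=\frac23hA$. With $2SA=hA+Q$ this gives $B$. Contracting (\ref{c}) with $A_{ij}$ yields $\nabla(\rho^2)=-2\rho^2(\kappa+z)$, and (\ref{ddelta}) is proved.

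Differentiating $A\nu=0$ and using (\ref{c}), we find $P\nabla_k\nu=\la w,\nu\ra Pe_k$. Together with (\ref{d}) this gives
\[(\nabla_\nu S)e_k=(\nabla_kS)\nu=-S\nabla_k\nu=-\la w,\nu\ra Se_k,\]
which is (\ref{dnu}). Its trace says that $y\in V$. We also get $\nabla_kP=-Pe_k\otimes w-w\otimes Pe_k$, whence $(\nabla_kP)e_k=-2w$. Therefore, by (\ref{a}),
\begin{equation}\label{div}
\dv\kappa=2L-|\kappa|^2,\qquad \dv z=2L-|z|^2-2|w|^2.
\end{equation}
Since $\Delta\delta=4\delta|\kappa+z|^2-2\delta\dv(\kappa+z)$, we obtain (\ref{lap}).

Finally, (\ref{com2}) applied to the function $\log\delta$ gives $\frac43y=-4\dot z-2\dot w+4C\kappa$. As $\dot P=0$, the vector $\dot w$ is orthogonal to $V$ and all the other terms lie in $V$. So $\dot w=0$ and (\ref{kdot}) follows.
\end{proof}

\subsection{Second derivatives}

\begin{lema}\label{second}
The following formulae hold:
\begin{align}
\la N,\nabla^2h\ra={}&-12\delta|\kappa|^2-4\la Nz,\nabla h\ra-2h\la Nz,z\ra\label{hess}\\
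&+2h^2|w|^2+(12\delta-5h^2)L,\notag\\
\Delta\delta={}&|\nabla h|^2-|\nabla S|^2+\la N,\nabla^2h\ra-3L(\lambda_1-\lambda_2)^2.\label{simons}
\end{align}
\end{lema}
\begin{proof}
We differentiate (\ref{kdot}). Since $(R_{k0}\kappa)_i=|\kappa|^2C_{ki}-(C\kappa)_k\kappa_i$, equations (\ref{com2}) and (\ref{a}) give
\[\nabla_k\dot\kappa_i=-\dot\kappa_k\kappa_i-2\kappa_k\dot\kappa_i+|\kappa|^2C_{ki}+(\dot B-CB)_{ki}.\]
On the other hand, by (\ref{a}), (\ref{c}) and (\ref{d}),
\[\nabla_k(C\kappa)_i=(\nabla_\kappa S+|\kappa|^2A+BC^{T})_{ki}-\kappa_k(A\kappa)_i-\kappa_i(A\kappa)_k-\kappa_k(C\kappa)_i.\]
Contract both with $N$. Using (\ref{kdot}) and $\la N,\nabla_\kappa S\ra=\la\nabla\delta,\kappa\ra$, we get
\begin{align*}
\la N,\nabla\dot\kappa\ra&=-3\la N\kappa,C\kappa\ra+\la Nz,y\ra+2\delta|\kappa|^2+\la N,\dot B-CB\ra,\\
\la N,\nabla(C\kappa)\ra&=-2\delta(|\kappa|^2+|z|^2)-2\la N\kappa,A\kappa\ra-\la N\kappa,C\kappa\ra+\la N,BC^T\ra.
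\end{align*}
As $\la N\kappa,S\kappa\ra=\delta|z|^2$, subtraction yields
\[\tfrac13\la N,\nabla y\ra=-4\delta|\kappa|^2-\la Nz,y\ra+\la N,\,CB+BC^T-\dot B\ra.\]
We insert the three terms of $B=LP-Q-\frac13hA$ in $CB+BC^T-\dot B$. The last one produces a skew-symmetric matrix, which is orthogonal to $N$. For the second one,
\[CQ+QC^T=hQ+[A,Q],\qquad \dot Q=[\dot S,A]+\tfrac23hQ=\tfrac53hQ+[A,Q],\]
so it produces a multiple of $Q$, again orthogonal to $N$. The first one produces $2LS-\frac43hLP$. Hence
\[\la N,\nabla y\ra=-12\delta|\kappa|^2-3\la Nz,y\ra+(12\delta-4h^2)L.\]
Differentiating $\nabla h=y-h\kappa$ we have
\[\nabla_k\nabla_ih=\nabla_ky_i-y_k\kappa_i+2h\kappa_k\kappa_i-hB_{ki}.\]
This gives (\ref{hess}), because $\la N,B\ra=hL$, $\la N\kappa,\kappa\ra=\la Nz,z\ra+h|w|^2$ and $\la Nz,y\ra=\la Nz,\nabla h\ra+h\la Nz,z\ra$.

For (\ref{simons}) we start from $\Delta\delta=|\nabla h|^2-|\nabla S|^2+\la N,\Delta S\ra$. By (\ref{d}) and (\ref{com1}),
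\[\Delta S_{ij}=\nabla_i\nabla_jh+(R_{ki}S)_{kj}+2A_{ki}\dot S_{kj}.\]
At a given point choose the frame so that $S=\mathrm{diag}(\lambda_1,\lambda_2,0,\dots,0)$ and $A_{12}=\rho$. The only nonzero $R_{ki}$ are $R_{12}=-R_{21}$, which vanishes on $\ker S$ and satisfies $R_{12}e_2=(\delta+\rho^2)e_1$. Also $\dot S_{12}=-\rho(\lambda_1-\lambda_2)$. So the $(1,1)$ entry of $\Delta S-\nabla^2h$ is
\[(\delta+3\rho^2)(\lambda_1-\lambda_2)=3L(\lambda_1-\lambda_2).\]
The $(2,2)$ entry is its opposite, and the other diagonal entries vanish. Since $N=\mathrm{diag}(\lambda_2,\lambda_1,h,\dots,h)$, we obtain (\ref{simons}).
\end{proof}

\subsection{Proof of Theorem \ref{integrable}}
Combining (\ref{lap}), (\ref{hess}) and (\ref{simons}), and using $h^2-4\delta=(\lambda_1-\lambda_2)^2$, we get
\begin{equation}\label{total}
\begin{split}
|\nabla S|^2-|\nabla h|^2&+4\la Nz,\nabla h\ra+2h\la Nz,z\ra+32\delta|z|^2\\
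&+(22\delta-2h^2)|w|^2+8L(\lambda_1-\lambda_2)^2=0.
\end{split}
\end{equation}
We keep the frame of the previous proof and write $s_{kij}=\nabla_kS_{ij}$, which is totally symmetric. By (\ref{dnu}), the components with an index larger than $2$ contribute $(3|S|^2-h^2)|w|^2$ to $|\nabla S|^2-|\nabla h|^2$. Thus
\[|\nabla S|^2-|\nabla h|^2=2s_{122}(s_{122}-s_{111})+2s_{211}(s_{211}-s_{222})+(2h^2-6\delta)|w|^2.\]
By (\ref{ddelta}), $\lambda_2s_{111}+\lambda_1s_{122}=\nabla_1\delta=-4\delta\kappa_1$. So there is a number $u_1$ such that
\[s_{122}=\lambda_2(u_1-\kappa_1),\qquad s_{111}=-\lambda_1(u_1+3\kappa_1).\]
The terms of (\ref{total}) which contain $s_{111}$, $s_{122}$ or $\kappa_1$ add up to
\begin{multline*}
2s_{122}(s_{122}-s_{111})+4\lambda_2\kappa_1(s_{111}+s_{122})+(2h\lambda_2+32\delta)\kappa_1^2\\
=2(\lambda_2^2+\delta)u_1^2+16\delta\kappa_1^2.
\end{multline*}
The same holds with the indices $1$ and $2$ exchanged. Hence (\ref{total}) is the identity
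\[2(\lambda_2^2+\delta)u_1^2+2(\lambda_1^2+\delta)u_2^2+16\delta|\kappa|^2+8L(\lambda_1-\lambda_2)^2=0.\]
Since $\delta$ and $L$ are positive, $\kappa$ vanishes on our open set. Then (\ref{div}) gives $L=0$, a contradiction. \qed

\section{Complete submanifolds with constant principal angles}\label{sec:complete}

\subsection{An interior estimate}
Consider the continuous functions
\[M=\max_{X\in E,\ |X|=1}|S(X,X)|,\qquad M'=\max_{X\in E',\ |X|=1}|S'(X,X)|.\]
We first use (\ref{gauss}) to bound the unfavorable terms of the Riccati equation.

\begin{lema}\label{bad}
If $\frac12<t<2$, there is $\Lambda\in(0,1)$, depending only on $t+t^{-1}$, such that for all $i$ and $\alpha$
\[\sum_l\big(2S_{il\alpha}A_{il\alpha}+(1+t^2)A_{il\alpha}^2\big)\leq\Lambda\,t^{-1}M^2.\]
\end{lema}
\begin{proof}
Let $X,Y\in E$ be orthonormal and put $c=\frac12(S(X,X)+S(Y,Y))$. The vectors $c\pm S(X,Y)$ are the values of $S(Z,Z)$ at $Z=(X\pm Y)/\sqrt2$. So $|c|^2+|S(X,Y)|^2\leq M^2$. As $\la S(X,X),S(Y,Y)\ra\leq|c|^2$, equation (\ref{gauss}) gives
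\[3t^2|A(X,Y)|^2+2|S(X,Y)|^2\leq M^2.\]
We may assume $\sum_lA_{il\alpha}e_l\neq0$, and write this vector as $t^{-1}xY$ with $x>0$ and $Y$ a unit vector, orthogonal to $X=e_i$. Put $s=\la S(X,Y),e_\alpha\ra$. Then $3x^2+2s^2\leq M^2$, and the sum to be estimated is $t^{-1}\big((t+t^{-1})x^2+2xs\big)$. The lemma follows, because the quadratic form
\[3x^2+2s^2-(t+t^{-1})x^2-2xs=\big(\tfrac52-t-t^{-1}\big)x^2+\tfrac12(x-2s)^2\]
is positive definite.
\end{proof}

\begin{prop}\label{estimate}
Let $F$ be defined near the closed ball of center $x_0$ and radius $r$.
\begin{itemize}
\item[(a)] If $A\equiv0$, then $M'(x_0)\leq2/r$.
\item[(b)] If $\frac12<t<2$, then $M(x_0)+M'(x_0)\leq c(t)/r$, where $c(t)$ depends only on $t$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\psi(x)=1-|x-x_0|^2/r^2$. Suppose that $\psi M'$ has a positive maximum over the ball, attained at $\bar x$. This point is interior. Choose the frames so that $\nabla e_I=0$ at $\bar x$ and $S'_{\alpha\alpha i}(\bar x)=M'(\bar x)$ for some fixed $i$ and $\alpha$. Then $e_\alpha$ maximizes $\la S'(X,X),e_i\ra$ among unit vectors, so $S'_{\alpha\gamma i}(\bar x)=0$ for $\gamma\neq\alpha$. Hence the first sum in (\ref{riccati}) is at least $M'^2$ at $\bar x$. Moreover the smooth function $\psi S'_{\alpha\alpha i}\leq\psi M'$ has a local maximum at $\bar x$, so at this point
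\begin{equation}\label{max}
\psi\,\nabla_iS'_{\alpha\alpha i}=-M'\,d\psi(e_i)\leq2M'/r.
\end{equation}
If $A\equiv0$, we get $\psi M'^2\leq2M'/r$ at $\bar x$, which proves (a).

For (b), maximize $\psi\Phi$, where $\Phi=\max(t^{-1/4}M,\,t^{1/4}M')$. We may assume that the maximum is positive. Since $\Phi$ and the hypothesis are self-dual, we may also assume that $\Phi=t^{1/4}M'$ at the maximum point $\bar x$. Then $\bar x$ maximizes $\psi M'$, and $M^2\leq tM'^2$ there. By (\ref{riccati}) and Lemma \ref{bad}, $\nabla_iS'_{\alpha\alpha i}\geq(1-\Lambda)M'^2$ at $\bar x$. Now (\ref{max}) gives
\[\Phi(x_0)\leq(\psi\Phi)(\bar x)\leq\frac{2^{5/4}}{(1-\Lambda)r}.\qedhere\]
\end{proof}

\begin{theorem}\label{complete}
A complete $\Sigma$ is an affine subspace in each of the following cases:
\begin{itemize}
\item[(a)] one of the distributions $E,E'$ is integrable;
\item[(b)] $\frac12<t<2$;
\item[(c)] $\Sigma$ is invariant under $n$ linearly independent translations.
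\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{graph}, $F$ is defined on all of $\Pi$. By Proposition \ref{scal}, it suffices to show that $S=S'=0$.

(a) Say $A=0$. Letting $r\to\infty$ in Proposition \ref{estimate}(a) we get $S'=0$, and so $A'=0$ by (\ref{trace}). The dual estimate then gives $S=0$.

(b) Let $r\to\infty$ in Proposition \ref{estimate}(b).

(c) We use a divergence identity of the same kind as Walczak's formula \cite{W}. The Euclidean divergence of the vector field $H'$ on $\Pi$ is $\nabla_iH'_i-|H'|^2$. Summing (\ref{riccati}) over $i$ and $\alpha$ and using (\ref{trace}), we obtain
\[\dv_\Pi H'=-(1+t^2)|A|^2-2t^{-2}|A'|^2.\]
Every vector $X$ of the lattice generated by the translations satisfies $|p^\perp X|\leq\max(a,b)|pX|$, since $F$ is Lipschitz. By homogeneity and density this holds on the span of the lattice, so $p$ maps the lattice onto a lattice of $\Pi$. The map $dF$ is periodic under the latter, and so is $H'$. Integration over a fundamental domain gives $A=A'=0$, and (a) applies.
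\end{proof}

\subsection{Proof of Theorem \ref{main}}
If one angle is simple, call it $\theta'$. Then $A'=0$, and $A=0$ by Theorem \ref{integrable}. So (i) follows from Proposition \ref{scal} and Theorem \ref{complete}(a). The same two results give (ii). Part (iii) consists of the cases (b) and (c) of Theorem \ref{complete}. \qed

\begin{rem}
Completeness is needed for all angles and multiplicities. Indeed, surfaces in $\R^4$ which have any two distinct generic angles and are not totally geodesic are constructed in \cite{BDOR}, and one can multiply them by suitable lines of $\R^2$.
\end{rem}

\section{Existence}

Here we show that the conditions of Theorem \ref{types} are necessary. The examples are products of a helix with a linear subspace. For three generic angles in $\R^6$, they are the graphs of the deformations known in elasticity as circularly polarized waves \cite{Carroll}.

\begin{prop}\label{exist}
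Let $W\subset\R^m$ have a generic principal angle. If $W$ is not transversal, or if it has at least three distinct principal angles, then $W$ is not rigid.
\end{prop}
\begin{proof}
It is enough to find an orthogonal splitting $W=\R X\oplus Z$ and a one-parameter group $G_s$ of rotations which commutes with $p$, preserves $Z$ and does not fix $X$. Indeed, let $\gamma$ be a curve in $Z^\perp$ with $\gamma'(s)=G_sX$. Then $\gamma\times Z$ is complete and not affine, and its tangent spaces $G_sW$ have the same angles as $W$.

\emph{First case: $W$ is not transversal.} Exchanging $\Pi$ and $\Pi^\perp$ if necessary, we find a unit vector $\nu\in\Pi$ orthogonal to $p(W)$. Let $X$ be a principal vector with a generic angle and let $Z=W\cap X^\perp$. Then $Z$ is orthogonal to $pX$ and to $\nu$, and we take for $G_s$ the rotations of the plane spanned by these two vectors.

\emph{Second case: $W$ has angles $\theta_1<\theta_2<\theta_3$.} Let $W_0$ be spanned by three corresponding principal vectors, and let $W_1=W\cap W_0^\perp$. The quadratic form $q(Y)=|pY|^2-\cos^2\theta_2\,|Y|^2$ has signature $(+,0,-)$ on $W_0$, so it vanishes on a plane $U\subset W_0$. As $\theta_2$ is generic, $p$ and $p^\perp$ restrict to similarities of $U$ onto $p(U)$ and $p^\perp(U)$. Use them to transport the rotation of angle $s$ of $U$ to these two planes, and extend by the identity on the orthogonal complement. The resulting $G_s$ commutes with $p$, preserves $U$ and fixes $W_1$.

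Take $Z=U\oplus W_1$ and a unit vector $X\in W_0$ orthogonal to $U$. If $X$ were fixed by the group, it would be orthogonal to $p(U)$. Then $U$ would lie in the kernel of $q|_{W_0}$, which is only a line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
The first assertion is Proposition \ref{exist}. Conversely, let $W$ be transversal, of dimension $n$, with at most two distinct angles, and let $\Sigma$ be complete with the same angles. One angle is generic, so after exchanging $\Pi$ and $\Pi^\perp$ if necessary, no angle equals $\pi/2$. Then $\dim\Pi=n$, and $\Sigma$ is the graph of a submersion $F:\Pi\to\Pi^\perp$ by Lemma \ref{graph}.

Suppose that the generic angles take a single value $\theta$. Then $dF\,dF^T=\tan^2\theta\,\mathrm{Id}$, so each component $f$ of $F/\tan\theta$ satisfies $|\nabla f|=1$ on $\Pi$. It is classical that such a function is affine: its gradient curves are complete straight lines, along which the Hessian $U$ satisfies $U'=-U^2$, and this forces $U=0$.

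Otherwise $W$ has two generic angles and no other angle, so $\dim\Pi^\perp=n$ and $m=2n$. Theorem \ref{main} shows that $\Sigma$ is affine unless both angles are multiple and $\tan\theta_2\geq2\tan\theta_1$. In that case $W$ and $\Pi$ have dimension and codimension $n\geq4$.
\end{proof}

\begin{cor}
Let $\sigma_1,\dots,\sigma_n$ be positive numbers. If $n-1$ of them coincide, every map $F:\R^n\to\R^n$ with these constant singular values is affine. If three of them are distinct, there is such a map which is not affine. For $n=3$ these two cases are exhaustive.
\end{cor}
\begin{proof}
An entire graph is complete, so this follows from Theorem \ref{types} and Lemma \ref{graph}.
\end{proof}

\end{document}
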